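\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Sharp interface limits of the conservative phase field equation]{Sharp interface limits of the conservative phase field equation for two-phase flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation
\[
\partial_t\phi+u\cdot\nabla\phi=\gamma\dv\Big(\eps\nabla\phi-\phi(1-\phi)\frac{\nabla\phi}{|\nabla\phi|}\Big)
\]
underlies the conservative level set and conservative Allen--Cahn methods for two-phase flows. It is used on the premise that, as $\eps\to0$, its solutions approach the phase indicator transported by the velocity $u$. We decide when this is true, in every dimension and for every smooth incompressible periodic $u$. The equation has global weak solutions, and their limits are exactly the solutions of
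\[
\partial_t\chi+u\cdot\nabla\chi=\gamma\dv J,\qquad |J|\le\chi(1-\chi).
\]
Hence the premise fails in general: in a fluid at rest, a drop can turn into any other set of the same volume. On the other hand, a continuity condition on the steep part of $\nabla\phi$ selects the transported indicator. We show that solutions with this property exist, determine the exact threshold in the condition, and prove error estimates.
\end{abstract}
\maketitle

\section{Introduction}
Let $u$ be a divergence-free velocity field on $\T=\R^d/\mathbb Z^d$, and let $\chi_0$ be the indicator function of the region $\Omega_0$ initially occupied by one of two immiscible fluids. At later times the indicator is the solution $\chi^*$ of
\begin{equation}\label{transport}
\partial_t\chi+u\cdot\nabla\chi=0,\qquad\chi(0)=\chi_0 .
\end{equation}
In computations, \eqref{transport} is often replaced by
\begin{equation}\label{CPF}
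\partial_t\phi+u\cdot\nabla\phi=\gamma\dv\Big(\eps\nabla\phi-\phi(1-\phi)\frac{\nabla\phi}{|\nabla\phi|}\Big)
\end{equation}
with the initial value
\begin{equation}\label{data}
\phi(0)=\phi_0^\eps:=\theta(\psi_0/\eps),\qquad\theta(s):=\frac1{1+e^{-s}},
\end{equation}
where $\psi_0$ is the signed distance to $\partial\Omega_0$. Here $\eps$ is the width of the interface, and $\gamma>0$ is a fixed speed, usually comparable to $\max|u|$. The right-hand side of \eqref{CPF} conserves mass, and it vanishes on the profile \eqref{data} whatever the curvature of the interface.

This balance of diffusion and compression was introduced by Olsson and Kreiss \cite{OK} as the reinitialization step of their conservative level set method. The single equation \eqref{CPF} is due to Chiu and Lin \cite{CL}, following Sun and Beckermann \cite{SB}. It is known as the conservative phase field or conservative Allen--Cahn equation and is now a standard component of finite difference and lattice Boltzmann codes; see for instance \cite{GFL,Jain,MIM}.

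Its theory is much less developed. Mirjalili, Ivey and Mani \cite{MIM} prove that a central difference scheme preserves the bounds $0\le\phi\le1$. Hu and Li \cite{HL} give formal derivations and conservation properties. The formal arguments for the convergence of $\phi$ to $\chi^*$ assume that the equilibrium relation
\begin{equation}\label{equil}
\eps|\nabla\phi|=\phi(1-\phi)
\end{equation}
stays approximately valid. We know of no proof of this convergence, nor of the existence of solutions to \eqref{CPF}, \eqref{data} for a general flow.

For the convective Allen--Cahn equation, rigorous sharp interface limits are available, also with coupling to the Navier--Stokes equations; see \cite{Abels,AFM}. That equation is parabolic, whereas \eqref{CPF} is not. The derivative of the flux in \eqref{CPF} with respect to $\nabla\phi$ has the eigenvalue $\eps$ in the normal direction and the eigenvalue
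\[
\eps-\frac{\phi(1-\phi)}{|\nabla\phi|}
\]
in the tangential directions. So the equation degenerates precisely under \eqref{equil}, and it diffuses backwards wherever the profile is too flat. Moreover, the flux is discontinuous at $\nabla\phi=0$.

Weak solutions of forward-backward equations were constructed by H\"ollig \cite{Hollig} and Zhang \cite{Zhang} in one dimension, and by Kim and Yan \cite{KY1,KY2} in all dimensions. Closest to our setting is \cite{KY2}, which treats $\partial_t\phi=\dv A(\nabla\phi)$ for continuous fluxes that point against small gradients; weak closures of solution sets are studied in \cite{LBY}. From Zhang and from Kim and Yan we take the following strategy: one solves a parabolic problem with a modified flux, and then applies convex integration wherever the modification is felt. Their theorems do not cover \eqref{CPF}, whose flux is discontinuous and depends on $\phi$, and they do not concern a singular limit.

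The present paper determines the limit $\eps\to0$ in \eqref{CPF}, \eqref{data}. Theorem~\ref{main} shows that global weak solutions exist, and that their limits are exactly the solutions of \eqref{transport} with an arbitrary additional flux of size at most $\gamma\chi(1-\chi)$. Thus the interface may open into a mixing zone, much as in the relaxation of unstable porous media flow by Otto \cite{Otto} and Sz\'ekelyhidi \cite{Sz}. This can happen even though \eqref{equil} holds almost everywhere up to an arbitrarily small fixed relative error. The theorem also gives a selection principle. Consider the solutions for which
\[
\max\Big\{\frac{\eps|\nabla\phi|}{\phi(1-\phi)},\,1+\kappa\Big\}
\]
is continuous up to the initial time. Such solutions exist for every $\kappa>0$, and all of them converge to $\chi^*$ if and only if $\kappa\to0$ as $\eps\to0$.

The description of the limits rests on the observation that the modified flux can take any prescribed value of length less than $\phi(1-\phi)$ at $\nabla\phi=0$. The selection principle rests on measuring increments of $\phi$ with the weight $1/(\phi(1-\phi))$ that multiplies the jump of the flux. In the resulting variable, backward diffusion has a favourable sign. We introduce this variable first and then prepare the two parts of the proof.

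\section{The model and its distance variable}
Throughout, $d\ge1$, $T>0$ and $\gamma>0$ are fixed, $0<\eps\le\frac12$ and $\D:=(0,T)\times\T$. The field $u\in C^\infty(\R\times\T;\R^d)$ is divergence-free, $X_t$ is its flow, and
\[
D_t:=\partial_t+u\cdot\nabla,\qquad L:=\sup_\D|\nabla u|,\qquad g(\phi):=\phi(1-\phi).
\]
In \eqref{data} we allow any $1$-Lipschitz function $\psi_0$ whose zero set has measure zero, and we put $\Omega_0:=\{\psi_0>0\}$. Then $\phi_0^\eps\to\chi_0$ in $L^1(\T)$, and $\chi^*(t,X_t(\xi))=\chi_0(\xi)$.

At critical points of $\phi$ we interpret the normal in the sense of Filippov \cite{Fil}.

\begin{defi}
A \emph{weak solution} of \eqref{CPF}, \eqref{data} is a continuous function $\phi:\overline\D\to(0,1)$ with $\nabla\phi\in L^\infty(\D)$ and $\phi(0)=\phi_0^\eps$ such that
\[
D_t\phi=\gamma\dv F,\qquad F=\eps\nabla\phi-g(\phi)\,n,
\]
holds in distributions for a measurable field $n$ with $|n|\le1$ and $n\cdot\nabla\phi=|\nabla\phi|$ a.e. It is \emph{nondegenerate} if the essential infimum of $|\nabla\phi|$ is positive.
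\end{defi}

All weak solutions constructed below are nondegenerate. They satisfy \eqref{CPF} as it stands, so the convention at critical points plays no role in the counterexamples.

Define the \emph{distance variable} $\psi$ and the reduced flux $q$ by
\[
\phi=\theta(\psi/\eps),\qquad F=g(\phi)\,q,
\]
and write $w:=|\nabla\psi|$. Since $\nabla\psi=\eps\nabla\phi/g(\phi)$, relation \eqref{equil} reads $w=1$. For a weak solution,
\begin{equation}\label{q}
q=\nabla\psi-n,\qquad q\cdot\nabla\psi=w(w-1),\qquad|q|\le|w-1| .
\end{equation}
If $D_t\phi=\gamma\dv F$ with bounded $F$ and $\nabla\phi$, then mollification in $x$ gives the chain rule
\begin{equation}\label{chain}
D_tf(\phi)=\gamma\dv\big(f'(\phi)F\big)-\gamma f''(\phi)\,F\cdot\nabla\phi
\end{equation}
for smooth $f$ on $(0,1)$. In particular, $D_t\phi=\gamma\dv(g(\phi)q)$ is equivalent to
\begin{equation}\label{psi}
D_t\psi=\gamma\eps\dv q-\gamma\,\tau(\psi)\,q\cdot\nabla\psi,\qquad\tau(\psi):=\tanh\frac{\psi}{2\eps}.
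\end{equation}
As a smooth substitute for $|\psi|$ we use
\[
\sigma(\psi):=(d+1)\eps+2\eps\log\cosh\frac\psi{2\eps},
\]
which satisfies
\begin{equation}\label{sigma}
\sigma'=\tau,\quad\eps\tau'=\frac{1-\tau^2}2,\quad\sigma\ge(d+1)\eps,\quad\big|\sigma(\psi)-|\psi|\big|\le(d+1)\eps .
\end{equation}

The equation is forward parabolic where $w>1$. The next condition concerns this region only.

\begin{defi}
Let $0<\kappa\le1$. A function $\psi\in C(\overline\D)$ with $\nabla\psi\in L^\infty(\D)$ is \emph{$\kappa$-regular} if $\max\{|\nabla\psi|,1+\kappa\}$ agrees a.e.\ with a function $W\in C(\overline\D)$ such that $W(0,\cdot)=1+\kappa$. A weak solution is $\kappa$-regular if its distance variable is.
\end{defi}

The initial value of $W$ is the one dictated by $|\nabla\psi_0|\le1$. No bound and no modulus of continuity is imposed on $W$. The condition gets weaker as $\kappa$ grows, and a weak solution with $\nabla\phi\in C(\overline\D)$ satisfies it for every $\kappa$.

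We shall use two classical facts about equations
\[
\partial_t\psi=\dv a(t,x,\nabla\psi)+f(t,x,\psi,\nabla\psi)
\]
with smooth $a,f$ such that $cI\le\partial_pa\le CI$, $|a|+|\partial_xa|\le C(1+|p|)$, $|f|\le C(1+|p|^2)$ and $f(t,x,\psi,0)=0$; see Chapter~V of \cite{LSU}, in particular Theorem~8.1 there.
\begin{itemize}
\item[(P1)] Every smooth initial value on $\T$ gives rise to a smooth solution on $\overline\D$.
\item[(P2)] A weak solution on an open set with bounded $\psi$ and $\nabla\psi$ is smooth there. On compact subsets, its derivatives are bounded in terms of these two bounds.
\end{itemize}

\section{A gradient bound}
The following estimate is a counterpart of the bounds of Modica \cite{Modica} and Ilmanen \cite{Ilmanen} for the Allen--Cahn equation. As in \cite{Ilmanen}, the maximum principle is applied to the gradient of the distance variable.

\begin{lem}\label{gradient}
Let $\psi$ be $\kappa$-regular. Assume that in the open set $G:=\D\cap\{W>1+\kappa\}$ it is a smooth solution of \eqref{psi} with $q=\nabla\psi-\nabla\psi/|\nabla\psi|$. Then, with $A:=1+2L/\gamma$,
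\begin{equation}\label{bounds}
W\le(1+\kappa)e^{Lt}\quad\mbox{ and }\quad W\le1+\kappa+A\,\sigma(\psi)\qquad\mbox{on }\overline\D .
\end{equation}
\end{lem}

\begin{proof}
In $G$ let $n=\nabla\psi/w$, $P=I-n\otimes n$ and $a=I-P/w$. Then $\partial_kq=a\nabla\partial_k\psi$, $an=n$ and $a\ge(1-1/w)P\ge0$. Applying $n\cdot\nabla$ to \eqref{psi} gives
\begin{equation}\label{weq}
D_tw\le Lw+\gamma\eps\big(\dv(a\nabla w)-N\big)-\gamma\tau'w^2(w-1)-\gamma\tau(2w-1)\,n\cdot\nabla w,
\end{equation}
where
\[
N:=\sum_k\nabla n_k\cdot a\nabla\partial_k\psi=\frac1w\tr\big(P\,\nabla^2\psi\,a\,\nabla^2\psi\big)\ge\frac{w-1}{w^2}\,|P\,\nabla^2\psi\,P|^2 .
\]
Because $w\dv n=\tr(P\,\nabla^2\psi\,P)$, this implies
\begin{equation}\label{N}
N\ge\frac{w-1}d\,(\dv n)^2 .
\end{equation}

Let $B(t,\psi)>1+\kappa$ be a smooth function, and write $B'=\partial_\psi B$. Initially $W<B$. If this inequality fails at some time before $T$, there is a first point of contact. This point lies in $G$, and there
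\[
w=B,\qquad\nabla w=B'\nabla\psi,\qquad D_tw\ge\partial_tB+B'D_t\psi .
\]
Since $w-B$ has a spatial maximum at this point and $a\nabla\psi=\nabla\psi$ in $G$, we also have
\[
\dv(a\nabla w)\le\dv(B'\nabla\psi)=B''w^2+B'\Delta\psi .
\]
Insert these relations and
\[
D_t\psi=\gamma\eps(\Delta\psi-\dv n)-\gamma\tau w(w-1)
\]
into \eqref{weq}. The terms with $\Delta\psi$ cancel, and $B'\dv n-N\le dB'^2/(4(w-1))$ by \eqref{N}. Hence
\begin{equation}\label{contact}
\partial_tB\le Lw+\gamma\Big(\eps B''w^2+\frac{\eps d\,B'^2}{4(w-1)}-\tau'w^2(w-1)-\tau B'w^2\Big).
\end{equation}

For $B=(1+\kappa+\eta)e^{(L+\eta)t}$ with $\eta>0$, inequality \eqref{contact} gives $(L+\eta)w\le Lw$, which is false. Letting $\eta\to0$ proves the first bound.

For $B=1+\kappa+A\sigma(\psi)$ we have $w-1\ge A(d+1)\eps$ at the point of contact. By \eqref{sigma}, inequality \eqref{contact} then gives
\[
0\le Lw+\gamma A\Big(-d\,\frac{1-\tau^2}2\,w^2+\frac{\tau^2}4-\tau^2w^2\Big)\le Lw-\frac{\gamma A}2w^2<0 .
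\]
This contradiction proves the second bound.
\end{proof}

\section{Subsolutions and convex integration}
In this section and the next, $0<\kappa<1$. We work with the \emph{state}
\[
Z(\phi,F):=\frac{(\eps\nabla\phi,F)}{g(\phi)}=(p,q)\in\R^d\times\R^d .
\]
The flux law of \eqref{CPF} holds wherever the state lies in the compact set
\[
K:=\big\{(p,\,p-p/|p|):\ 1-\kappa\le|p|\le1+\kappa\big\}.
\]
Let $U$ be the set of all $(p,q)$ with $|q|<\kappa$ such that either $p=0$ or
\begin{equation}\label{U}
\frac{|p|}{1+\beta}+\frac{|q-\beta e|}{\sqrt{\kappa^2-\beta^2}}<1,\qquad\mbox{where }e:=\frac p{|p|},\quad\beta:=q\cdot e .
\end{equation}
The second fraction in \eqref{U} is at most $|q|/\kappa$, because $|q-\beta e|^2=|q|^2-\beta^2$. Hence $U$ is open, also at its points with $p=0$. It is bounded and contains the set of collinear states
\[
S:=\big\{(se,\beta e):\ |e|=1,\ |\beta|<\kappa,\ |s-\beta|<1\big\}.
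\]
The directions in which the state can oscillate are
\[
\Lambda:=\{(\bar p,\bar q):\ \bar p\ne0,\ \bar p\cdot\bar q=0\}\cup\{0\}.
\]
Given $\eta>0$, let $U_0:=\{Z\in U:\dist(Z,K)<\eta\}$. Let $U_{i+1}$ be the union of all segments $[Z_1,Z_2]\subset U$ with $Z_1,Z_2\in U_i$ and $Z_1-Z_2\in\Lambda$. Small translates of such a segment have the same properties, so all $U_i$ are open.

\begin{lem}\label{hull}
For every $\eta>0$ it holds that $U_2=U$.
\end{lem}

\begin{proof}
For fixed $e$ and $\beta$, the points $(se,\beta e)$ with $|s-\beta|<1$ form an open segment in $U$ with direction in $\Lambda$. Its endpoints $((\beta\pm1)e,\beta e)$ lie in $K$. Hence $S\subset U_1$.

Now let $(p,q)\in U\setminus S$. Then $p\ne0$ and $r:=q-\beta e\ne0$. By \eqref{U} there is $\lambda$ with
\[
\frac{|p|}{1+\beta}<\lambda<1-\frac{|r|}{\sqrt{\kappa^2-\beta^2}} .
\]
We have $(p,q)=\lambda Z_1+(1-\lambda)Z_2$ with
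\[
Z_1=\Big(\frac p\lambda,\ \beta e\Big)\in S,\qquad Z_2=\Big(0,\ \beta e+\frac r{1-\lambda}\Big)\in S,
\]
and $Z_1-Z_2\in\Lambda$ since $r\perp p$. Along $[Z_1,Z_2)$ the quantities $e$ and $\beta$ are constant. So the left-hand side of \eqref{U} is affine there, and it is less than $1$ at both ends. Therefore $[Z_1,Z_2]\subset U$.
\end{proof}

\begin{lem}\label{wave}
Let $(\bar p,\bar q)\in\Lambda\setminus\{0\}$, $\nu=\bar p/|\bar p|$ and $\zeta\in C_c^\infty(\mathcal B)$ for a small ball $\mathcal B\subset\D$. Let $\vartheta$ be a smooth periodic function on $\R$ with mean zero. Then there are $\phi_k,F_k\in C_c^\infty(\mathcal B)$ with $D_t\phi_k=\gamma\dv F_k$ such that, uniformly as $k\to\infty$,
\[
\phi_k=O(1/k),\qquad(\eps\nabla\phi_k,F_k)=\zeta\,\vartheta(k\nu\cdot x)\,(\bar p,\bar q)+O(1/k).
\]
\end{lem}

\begin{proof}
Let $\Theta$ be periodic with $\Theta''=\vartheta$, and put
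\[
V:=\frac{\zeta\,\Theta(k\nu\cdot x)}{\eps k^2}\,\bar p,\qquad f:=\frac{\zeta\,\Theta'(k\nu\cdot x)}k .
\]
Define
\[
\phi_k:=\dv V,\qquad F_k:=\frac1\gamma(\partial_tV+\phi_ku)+(\nu\cdot\nabla f)\,\bar q-(\bar q\cdot\nabla f)\,\nu .
\]
The last two terms together are divergence-free, so the equation holds. The expansions follow from $\bar q\cdot\nu=0$.
\end{proof}

The next proof is the usual Baire category form of convex integration; cf.\ \cite{Kirchheim,DS,KY1}.

\begin{prop}\label{CI}
Let $\bar\phi:\overline\D\to(0,1)$ be continuous, with $\bar\phi(0)=\phi_0^\eps$ and with a $\kappa$-regular distance variable. Assume that $\bar\phi$ and a bounded field $\bar F$ are smooth in $\D$ and satisfy $D_t\bar\phi=\gamma\dv\bar F$. Assume further that their state $(p,q)$ lies in $U$ on $O:=\D\cap\{|p|<1+\kappa\}$, and that $q=p-p/|p|$ on $\D\setminus O$.

Then $\bar\phi$ is a uniform limit of $\kappa$-regular weak solutions with $w\ge1-\kappa$ a.e.
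\end{prop}

\begin{proof}
Choose $\alpha>0$ with $2\alpha\le\bar\phi\le1-2\alpha$. Call $(\phi,F)$ a \emph{subsolution} if
\[
(\phi-\bar\phi,F-\bar F)\in C_c^\infty(O),\qquad|\phi-\bar\phi|<\alpha,\qquad D_t\phi=\gamma\dv F,
\]
and $Z(\phi,F)\in U$ on $O$. We claim that each subsolution can be changed, with an arbitrarily small uniform change of $\phi$, into one whose state lies in $U_i$ on all of $O':=O\cap\{Z(\phi,F)\in U_{i+1}\}$ except for a set of arbitrarily small measure.

Let $y\in O'$. Write $Z(y)=\lambda Z_1+(1-\lambda)Z_2$ with a segment as in the definition of $U_{i+1}$ and $0<\lambda<1$. If $Z_1=Z_2$, nothing has to be done near $y$. Otherwise apply Lemma~\ref{wave} on a ball $\mathcal B\subset O'$ around $y$ with $(\bar p,\bar q)=g(\phi(y))(Z_1-Z_2)$. We take $0\le\zeta\le1$ equal to $1$ on most of $\mathcal B$, and $\vartheta$ with values in $[-\lambda,1-\lambda]$ equal to one of the two endpoints on most of a period. If $\mathcal B$ is small and $k$ is large, the state of $(\phi+\phi_k,F+F_k)$ is uniformly close on $\mathcal B$ to
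\[
Z(y)+\zeta\,\vartheta(k\nu\cdot x)\,(Z_1-Z_2)\in[Z_1,Z_2].
\]
It therefore lies in $U$, and it lies in $U_i$ outside an arbitrarily small portion of $\mathcal B$. By Vitali's theorem, finitely many disjoint balls of this kind cover $O'$ up to a set of arbitrarily small measure. This proves the claim.

Let $\mathcal X$ be the closure in $C(\overline\D)$ of the set of first components of subsolutions. The gradients of its elements are uniformly bounded. The map $\nabla:\mathcal X\to L^2(\D)$ is the pointwise limit of its mollifications, which are continuous. By Baire's theorem, its points of continuity are dense in $\mathcal X$. Let $\phi$ be one of them.

By Lemma~\ref{hull} and two applications of the claim, there are subsolutions $(\phi_j,F_j)$ such that $\phi_j\to\phi$ uniformly and their states satisfy $\dist((p_j,q_j),K)\to0$ in measure on $O$. By the choice of $\phi$, we have $p_j\to\nabla\psi$ in $L^2$. Since $K$ is a compact graph over the variable $p$, it follows along a subsequence that, a.e.\ in $O$,
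\[
1-\kappa\le|\nabla\psi|\le1+\kappa,\qquad q_j\to\nabla\psi-\nabla\psi/|\nabla\psi| .
\]
On $\D\setminus O$ the states $(p_j,q_j)$ equal that of $(\bar\phi,\bar F)$. By dominated convergence, $\phi$ is a weak solution with $w\ge1-\kappa$. Finally, $\max\{w,1+\kappa\}$ is a.e.\ the same for $\phi$ as for $\bar\phi$, so $\phi$ is $\kappa$-regular.
\end{proof}

\section{Parabolic problems with a prescribed drift}
We now modify the flux $p-p/|p|$ in the ball $|p|<1+\kappa$ so that it becomes monotone. The essential point is that its value at $p=0$ can be prescribed.

\begin{lem}\label{flux}
Let $z\in C^\infty(\overline\D;\R^d)$ with $\max|z|<\kappa$. Then there is a smooth map $Q:\overline\D\times\R^d\to\R^d$, independent of $\eps$, such that
\begin{enumerate}
\item[(i)] $\partial_pQ$ is symmetric, bounded and uniformly positive definite;
\item[(ii)] $Q(t,x,0)=z(t,x)$;
\item[(iii)] $Q(t,x,p)=p-p/|p|$ for $|p|\ge1+\kappa$;
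\item[(iv)] $(p,Q(t,x,p))\in U$ for $|p|<1+\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\kappa'$ with $\max|z|<\kappa'<\kappa$ and put $c:=(\kappa-\kappa')/2$. Choose a smooth function $b$ on $[0,\infty)$ with $b(0)=\kappa'$ and $0<b'\le1$ such that $b'=c$ on $[0,1]$, $b'=1$ precisely on $[1+\kappa,\infty)$, and $\int_1^{1+\kappa}b'=c$. Then
\[
b(s)=s-1\ \mbox{ for }s\ge1+\kappa,\qquad s-1<b(s)<\kappa\ \mbox{ for }s<1+\kappa .
\]
The radial field $Q_0(p):=b(|p|)\,p/|p|$ satisfies (iii), and $(p,Q_0(p))\in S$ for $0<|p|<1+\kappa$. Its derivative has the eigenvalues $b'(|p|)$ and $b(|p|)/|p|$, so it satisfies (i) on $|p|\ge\frac12$.

Let $\omega\in C_c^\infty(\{|p|<1\})$ equal $1$ on $|p|\le\frac12$, and let $y:=z/\sqrt{\kappa'^2-|z|^2}$. For small $\eta>0$ define
\[
Q:=Q_0+\kappa'\,\nabla_p\Big[\omega(p)\Big(\sqrt{|p+\eta y|^2+\eta^2}-|p|\Big)\Big].
\]
On $|p|\le\frac12$ this means
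\[
Q=cp+\kappa'\frac{p+\eta y}{\sqrt{|p+\eta y|^2+\eta^2}} .
\]
This expression is smooth, has derivative at least $cI$, and equals $z$ at $p=0$. On $\frac12\le|p|\le1$ we have $Q-Q_0=O(\eta)$ in $C^1$, and $Q=Q_0$ for $|p|\ge1$. Hence (i)--(iii) hold for small $\eta$, and (iv) holds for $|p|\ge1$.

For $|p|\le1$, the point $(p,Q)$ is within $O(\sqrt\eta)$ of the compact set
\[
\{(0,q):|q|\le\kappa'\}\cup\{(p,Q_0(p)):0<|p|\le1\}\subset S .
\]
To see this, use the first part of the set if $|p|\le\sqrt\eta$ and the second part otherwise. Since $U$ is open, (iv) follows for small $\eta$.
\end{proof}

With this $Q$, put
\begin{equation}\label{calA}
\mathcal A_\eps[\phi]:=g(\phi)\,Q\Big(t,x,\frac{\eps\nabla\phi}{g(\phi)}\Big).
\end{equation}

\begin{prop}\label{parabolic}
There is a continuous function $\bar\phi:\overline\D\to(0,1)$, smooth in $\D$, such that
\[
D_t\bar\phi=\gamma\dv\mathcal A_\eps[\bar\phi],\qquad\bar\phi(0)=\phi_0^\eps .
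\]
It is a uniform limit of $\kappa$-regular weak solutions of \eqref{CPF}, \eqref{data} with $w\ge1-\kappa$ a.e. Moreover, every smooth $\chi:\overline\D\to(0,1)$ satisfies
\begin{equation}\label{contraction}
\sup_t\|\bar\phi(t)-\chi(t)\|_{L^1}\le\|\phi_0^\eps-\chi(0)\|_{L^1}+\big\|D_t\chi-\gamma\dv\mathcal A_\eps[\chi]\big\|_{L^1(\D)} .
\end{equation}
\end{prop}

\begin{proof}
In the distance variable, the equation is \eqref{psi} with $q=Q(t,x,\nabla\psi)$. By (P1) it has smooth solutions $\psi_j$ whose initial values are mollifications of $\psi_0$. Evaluating the equation at spatial extrema gives
\[
|\psi_j|\le\max|\psi_0|+\gamma\eps T\max|\dv z| .
\]
The $\psi_j$ are $\kappa$-regular, and by (iii) Lemma~\ref{gradient} applies to them. Hence $|\nabla\psi_j|\le(1+\kappa)e^{Lt}$. So $\partial_t\psi_j$ is the sum of a uniformly bounded function and the divergence of a uniformly bounded field. Together with the Lipschitz bound in $x$, this yields a uniform H\"older bound with exponent $\frac12$ in $t$.

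By (P2), a subsequence converges uniformly on $\overline\D$, and locally smoothly in $\D$, to a solution $\bar\psi$. The bound $|\nabla\bar\psi|\le(1+\kappa)e^{Lt}$ gives the continuity of $W$ at $t=0$. Continuity at $t=T$ follows if $z$ is first extended to a slightly longer time interval. Thus $\bar\psi$ is $\kappa$-regular. By (iii) and (iv), Proposition~\ref{CI} applies to $\bar\phi=\theta(\bar\psi/\eps)$ and $\bar F=\mathcal A_\eps[\bar\phi]$.

By (i) and the mean value theorem, $v:=\bar\phi-\chi$ solves a linear equation
\[
D_tv=\dv(a\nabla v+v\,e)-R,\qquad R:=D_t\chi-\gamma\dv\mathcal A_\eps[\chi],
\]
with a bounded matrix $a\ge0$ and a bounded vector field $e$. Multiply by $v/\sqrt{v^2+\eta^2}$ and integrate. The term with $a$ is nonpositive, and the term with $e$ tends to zero as $\eta\to0$ by dominated convergence. This gives \eqref{contraction}.
\end{proof}

\section{The relaxed transport problem}
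We now describe the candidates for the limit.

\begin{defi}
For $0<\kappa\le1$, let $\mathcal R_\kappa$ be the set of measurable functions $\chi:\D\to[0,1]$ for which there is a field $J$ with
\begin{equation}\label{relaxed}
D_t\chi=\gamma\dv J,\qquad\chi(0)=\chi_0,\qquad|J|\le\kappa\,\chi(1-\chi)\ \mbox{ a.e.}
\end{equation}
The equation and the initial condition are tested with functions in $C_c^\infty([0,T)\times\T)$.
\end{defi}

The only element of $\mathcal R_1$ with values in $\{0,1\}$ is $\chi^*$, since $J=0$ for such an element. Further elements arise by averaging.

\begin{lem}\label{average}
For $v\in\R^d$, let $\chi^v$ be $\chi_0$ transported by $u+\gamma v$. If $m$ is a probability measure on $\{|v|\le\kappa/2\}$ with mean zero, then $\chi:=\int\chi^v\,dm(v)$ belongs to $\mathcal R_\kappa$. If $0<|\Omega_0|<1$, then $\mathcal R_\kappa\ne\{\chi^*\}$.
\end{lem}

\begin{proof}
The equation in \eqref{relaxed} holds with
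\[
J=-\int v\,\chi^v\,dm=\int v\,(1-\chi^v)\,dm .
\]
Hence $|J|\le\frac\kappa2\min\{\chi,1-\chi\}\le\kappa\chi(1-\chi)$.

If $\chi_0$ is not constant, there are a smooth $\zeta$ and a vector $v$ of length $\kappa/2$ with
\[
\frac d{dt}\Big|_{t=0}\int(\chi^v-\chi^{-v})\,\zeta\,dx=2\gamma\int_{\Omega_0}v\cdot\nabla\zeta\,dx\ne0 .
\]
Then $\frac12(\chi^v+\chi^{-v})$ equals $\frac12$ on a set of positive measure.
\end{proof}

\begin{lem}\label{smoothing}
Let $\chi\in\mathcal R_\kappa$. For $0<\delta<1$ there are smooth functions $\chi_\delta:\overline\D\to(0,1)$ and $z_\delta:\overline\D\to\R^d$ with $|z_\delta|\le(1-\delta)\kappa$ such that
\[
E_\delta:=\|\chi_\delta-\chi\|_{L^1(\D)}+\|\chi_\delta(0)-\chi_0\|_{L^1}+\big\|D_t\chi_\delta-\gamma\dv\big(g(\chi_\delta)z_\delta\big)\big\|_{L^1(\D)}
\]
tends to zero as $\delta\to0$.
\end{lem}

\begin{proof}
Extend $\chi$ to $t<0$ as the solution of \eqref{transport}, and $J$ by zero. Let $\rho_\delta$ be a space-time mollifier of width $\delta$ supported in $\{t>0\}$. Put
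\[
\chi_\delta:=(1-\delta)\,\chi*\rho_\delta+\frac\delta2,\qquad z_\delta:=\frac{(1-\delta)\,J*\rho_\delta}{g(\chi_\delta)} .
\]
Since $g$ is concave and $g\le g(\frac12)=\frac14$, Jensen's inequality gives
\[
(1-\delta)|J*\rho_\delta|\le(1-\delta)\kappa\,g(\chi*\rho_\delta)\le\kappa\Big(g(\chi_\delta)-\frac\delta4\Big)\le(1-\delta)\kappa\,g(\chi_\delta).
\]
The first term of $E_\delta$ clearly tends to zero. So does the second, because $\chi_\delta(0)$ only involves negative times. The function in the third term is $1-\delta$ times
\[
u\cdot\nabla(\chi*\rho_\delta)-(u\cdot\nabla\chi)*\rho_\delta .
\]
As $u$ is smooth and $\chi$ is bounded, it tends to zero in $L^1(\D)$ by Friedrichs' commutator lemma; see Lemma~II.1 in \cite{DL}.
\end{proof}

\section{Sharp interface limits of the phase field equation}
We can now state and prove the main result.

\begin{theo}\label{main}
Let $u$ be smooth and divergence-free, and let $\psi_0$ be $1$-Lipschitz with $|\{\psi_0=0\}|=0$. Then the following holds for \eqref{CPF}, \eqref{data}.
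\begin{enumerate}
\item[(a)] For all $0<\eps\le\frac12$ and $0<\kappa<1$ there are infinitely many $\kappa$-regular weak solutions with $w\ge1-\kappa$ a.e.

\item[(b)] Every weak$^*$ limit point of weak solutions as $\eps\to0$ belongs to $\mathcal R_1$. Conversely, if $0<\kappa\le1$ and $\chi\in\mathcal R_\kappa$, then there are nondegenerate $\kappa$-regular weak solutions $\phi^\eps$ with $\phi^\eps\to\chi$ in $L^1(\D)$. In particular, the set of all limits is $\mathcal R_1$.

\item[(c)] There are $c,C>0$, depending only on $d,\gamma,L,T$, such that every $\kappa$-regular weak solution satisfies
\begin{equation}\label{pointwise}
\big|\phi(t,X_t(\xi))-\chi_0(\xi)\big|\le e^{-c|\psi_0(\xi)|/\eps}\quad\mbox{ if }\ |\psi_0(\xi)|\ge C(\kappa+\sqrt\eps).
\end{equation}
If $0<|\Omega_0|<1$ and $\kappa_\eps\in(0,1]$, then all families of $\kappa_\eps$-regular weak solutions converge to $\chi^*$ in $L^1(\D)$ if and only if $\kappa_\eps\to0$.

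\item[(d)] Assume that $|\{|\psi_0|<s\}|\le C_0s$ for all $s>0$. Then every $\eps$-regular weak solution satisfies
\[
\sup_t\|\phi(t)-\chi^*(t)\|_{L^1}\le C\sqrt\eps
\]
with $C=C(d,\gamma,L,T,C_0)$. If $w\ge\frac12$ a.e., as for the solutions in {\rm(a)} with $\kappa=\eps$, the bound improves to $C\eps$.
\end{enumerate}
\end{theo}

The assumption in (d) holds for the signed distance to a smooth interface. In that case the order $\eps$ is already the order of the initial error.

\medskip\noindent
{\bf Proof.} We treat the assertions in turn.

\medskip\noindent
{\bf Step 1.} \emph{Existence.}\\
Apply Proposition~\ref{parabolic} with $z=0$. It gives $\kappa$-regular weak solutions with $w\ge1-\kappa$ which converge uniformly to $\bar\phi$. None of them equals $\bar\phi$, since $\bar\phi$ is smooth in $\D$ and has spatial critical points. Hence there are infinitely many, which proves (a).

\medskip\noindent
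{\bf Step 2.} \emph{Every limit is a relaxed solution.}\\
Let $\phi^\eps$ converge weakly$^*$ to $\chi$ along a sequence $\eps\to0$. After passing to a subsequence, $-g(\phi^\eps)n^\eps$ and $g(\phi^\eps)$ have weak$^*$ limits $J$ and $\bar g$. Then $|J|\le\bar g\le g(\chi)$, because $g$ is concave. Since $\eps\Delta\phi^\eps\to0$ in distributions and $\phi_0^\eps\to\chi_0$, we obtain \eqref{relaxed} with $\kappa=1$.

\medskip\noindent
{\bf Step 3.} \emph{Every relaxed solution is a limit.}\\
Let $\chi\in\mathcal R_\kappa$. Denote by $\Delta_\eps$ its distance in $L^1(\D)$ from the set of nondegenerate $\kappa$-regular weak solutions. Fix $\delta$ and take $\chi_\delta,z_\delta$ from Lemma~\ref{smoothing}. Apply Lemma~\ref{flux} and Proposition~\ref{parabolic} with $z=z_\delta$ and with $(1-\delta/2)\kappa$ in place of $\kappa$, and call the resulting function $\bar\phi^\eps$. It is a uniform limit of nondegenerate $\kappa$-regular weak solutions, so
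\[
\Delta_\eps\le\|\bar\phi^\eps-\chi\|_{L^1(\D)} .
\]
The map $Q$ does not depend on $\eps$, and $g(\chi_\delta)$ is bounded away from zero. Therefore \eqref{calA} and Lemma~\ref{flux}(ii) give
\[
\mathcal A_\eps[\chi_\delta]\to g(\chi_\delta)z_\delta\quad\mbox{in }C^1(\overline\D)\quad\mbox{as }\eps\to0 .
\]
By \eqref{contraction}, $\limsup_{\eps\to0}\Delta_\eps\le(1+T)E_\delta$. Letting $\delta\to0$ completes the proof of (b).

\medskip\noindent
{\bf Step 4.} \emph{The distance variable stays away from zero along pathlines.}\\
Let $\phi$ be a $\kappa$-regular weak solution. In the set $G$ of Lemma~\ref{gradient} we have $q=Q(\nabla\psi)$, where $Q$ is the map from Lemma~\ref{flux} for $z=0$ and the parameter $\kappa/2$. By (P2), $\psi$ is smooth in $G$. Hence \eqref{bounds} holds, and so
\begin{equation}\label{wb}
w\le C,\qquad w-1\le\kappa+A\,\sigma(\psi).
\end{equation}
From the chain rule, \eqref{q} and \eqref{sigma} we get
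\begin{align*}
D_t\sigma(\psi)&=\gamma\eps\dv(\tau q)-\gamma\,\frac{1+\tau^2}2\,w(w-1)\\
&\ge\gamma\eps\dv(\tau q)-C\big(\kappa+\sigma(\psi)\big).
\end{align*}
Note that the region $w<1$, in which the solution may oscillate arbitrarily, contributes with the good sign.

Fix $\xi\in\T$ and put $r:=\sqrt\eps$. Let $\zeta\ge0$ be a smooth solution of $D_t\zeta=0$ such that $\zeta(0)$ has integral $1$, is supported within distance $r$ of $\xi$, and satisfies $\|\nabla\zeta(0)\|_{L^1}\le C/r$. Then $\zeta(t)$ has the same properties around $X_t(\xi)$, up to constants. Since $q$ is bounded, $I(t):=\int\sigma(\psi)\,\zeta\,dx$ satisfies
\[
I'\ge-CI-C(\kappa+\eps/r).
\]
By \eqref{sigma} and the Lipschitz bound on $\psi$, the number $I(t)$ differs from $|\psi(t,X_t(\xi))|$ by at most $Cr$. Gronwall's lemma therefore gives
\[
|\psi(t,X_t(\xi))|\ge2c\,|\psi_0(\xi)|-C(\kappa+\sqrt\eps)\qquad\mbox{for }0\le t\le T .
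\]
If $|\psi_0(\xi)|$ is a sufficiently large multiple of $\kappa+\sqrt\eps$, the right-hand side is at least $c|\psi_0(\xi)|$. By continuity, $\psi$ then keeps its sign along the pathline. Since $\theta(-s)=1-\theta(s)\le e^{-s}$, estimate \eqref{pointwise} follows.

If $\kappa_\eps\to0$, then \eqref{pointwise} implies $\phi^\eps\to\chi^*$ in $L^1(\T)$, uniformly in time. Otherwise $\kappa_\eps\ge\kappa>0$ along a sequence. If $0<|\Omega_0|<1$, Lemma~\ref{average} and (b) then provide $\kappa_\eps$-regular solutions which converge along this sequence to a different limit. This proves (c).

\medskip\noindent
{\bf Step 5.} \emph{Error estimates.}\\
Let $\phi$ be $\eps$-regular, put $s:=\psi/\eps$, and consider the mixing entropy
\[
h(\phi):=-\phi\log\phi-(1-\phi)\log(1-\phi)=\log\big(1+e^{-|s|}\big)+\frac{|s|e^{-|s|}}{1+e^{-|s|}} .
\]
It satisfies $h''=-1/g$ and
\[
(1+|s|)\,g(\phi)\le h(\phi)\le(1+|s|)\,e^{-|s|}.
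\]
Let $H(t):=\int h(\phi)\,dx$. The assumption on $\psi_0$ gives
\[
H(0)+\|\phi_0^\eps-\chi_0\|_{L^1}\le C\eps .
\]
By \eqref{chain} and \eqref{q},
\begin{equation}\label{entropy}
H'=\frac\gamma\eps\int g(\phi)\,w(w-1)\,dx .
\end{equation}
For $\kappa=\eps$, the bounds \eqref{wb} give $w(w-1)_+\le C\eps(1+|s|)$, and thus
\[
\int g(\phi)\,w(w-1)_+\,dx\le C\eps H .
\]
Hence $H\le C\eps$ by Gronwall's lemma. Integrating \eqref{entropy} in time and using $H\ge0$ also controls the negative part, so that
\[
\int_\D g(\phi)\,w\,|w-1|\,dx\,dt\le C\eps^2 .
\]
Recall that $|\nabla\phi|=g(\phi)w/\eps$ and $|F|\le g(\phi)|w-1|$. We obtain
\[
\|\nabla\phi(t)\|_{L^1}\le C,\qquad\|F\|_{L^1(\D)}\le C\eps,
\]
and $\|F\|_{L^1(\D)}\le C\eps^2$ if $w\ge\frac12$.

The function $v(t):=\phi(t)-\phi_0^\eps\circ X_t^{-1}$ satisfies $D_tv=\gamma\dv F$, $v(0)=0$ and $\|\nabla v(t)\|_{L^1}\le C$. Testing with transported functions gives
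\[
\Big|\int v(t)\,\zeta\,dx\Big|\le C\|F\|_{L^1(\D)}\|\nabla\zeta\|_{L^\infty}\qquad\mbox{for }\zeta\in C^\infty(\T).
\]
Take for $\zeta$ the mollification of $\operatorname{sgn}v(t)$ at a scale $r$. Then
\[
\|v(t)\|_{L^1}\le Cr+\frac Cr\,\|F\|_{L^1(\D)} .
\]
The choices $r=\sqrt\eps$ and $r=\eps$ prove the two estimates in (d). \hfill$\Box$

\medskip
The next statement shows how far the limit can be from $\chi^*$, even when the equilibrium relation \eqref{equil} is almost satisfied.

\begin{cor}
Let $u=0$, $0<\kappa<1$, $t_*:=\sqrt d/(\gamma\kappa)$ and $T>2t_*$. Let $\Omega_1\subset\T$ be any measurable set with $|\Omega_1|=|\Omega_0|$. Then there are weak solutions $\phi^\eps$ of \eqref{CPF}, \eqref{data} with
\[
1-\kappa\le\frac{\eps|\nabla\phi^\eps|}{\phi^\eps(1-\phi^\eps)}\le1+\kappa\quad\mbox{a.e.\ in }\D
\]
which converge to the indicator of $\Omega_1$ in $L^1((2t_*,T)\times\T)$.
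\end{cor}

\begin{proof}
In Lemma~\ref{average}, let $m$ be the uniform distribution on the centred cube of side $\kappa/\sqrt d$. At time $t_*$ the translations $\gamma t_*v$ are uniformly distributed on $\T$, so $\chi(t_*)\equiv|\Omega_0|$. The same construction leads from $\Omega_1$ to the same constant. Run the latter backwards on $[t_*,2t_*]$, with $J$ replaced by $-J$, and keep $\chi$ constant afterwards. This defines an element of $\mathcal R_\kappa$. The solutions from Step~3 satisfy $w\ge1-\kappa$, and $w\le1+\kappa$ by \eqref{bounds} with $L=0$.
\end{proof}

In computations the normal is sometimes taken from a filtered field and regularized at critical points. This also restores convergence, provided that the filter is wide compared with the interface. The functional in the proof is, up to sign and constants, the heat content used for threshold dynamics in \cite{EO}.

\begin{prop}
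Let $\delta,\eta>0$ depend on $\eps$ in such a way that $(\delta+\eps/\delta)/\eta\to0$. Let $\phi^\eps\in L^2(0,T;H^1(\T))$ with $0\le\phi^\eps\le1$ solve \eqref{CPF}, \eqref{data} with $\nabla\phi/|\nabla\phi|$ replaced by
\[
n=\frac{\nabla\tilde\phi}{|\nabla\tilde\phi|+\eta/\delta},\qquad\tilde\phi:=e^{\delta^2\Delta}\phi .
\]
Then $\phi^\eps\to\chi^*$ in $L^1(\D)$.
\end{prop}

\begin{proof}
We have $0\le\int\phi\tilde\phi\,dx\le1$ and
\[
\frac12\frac d{dt}\int\phi\tilde\phi=\int\phi\,u\cdot\nabla\tilde\phi-\gamma\eps\int\nabla\phi\cdot\nabla\tilde\phi+\gamma\int g(\phi)\,n\cdot\nabla\tilde\phi .
\]
If $\Gamma$ is the Gaussian kernel of $e^{\delta^2\Delta}$, the first integral on the right equals
\[
\frac12\int_{\T}\int_{\R^d}\phi(x)\phi(x-y)\big(u(x)-u(x-y)\big)\cdot\nabla\Gamma(y)\,dy\,dx,
\]
so its modulus is at most $Ld/2$. The second integral is at most $\delta^{-2}$ by Plancherel's theorem. Since $n\cdot\nabla\tilde\phi\ge(\eta/\delta)|n|^2$, it follows that
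\[
\int_\D g(\phi)|n|^2\,dx\,dt\le C\,\frac{\delta+\eps/\delta}\eta\to0 .
\]
As in Step~2, every weak$^*$ limit solves \eqref{transport} and hence equals $\chi^*$. The convergence is strong because $|\phi-\chi^*|=(\phi-\chi^*)(1-2\chi^*)$.
\end{proof}

These results concern the differential equation with a given velocity. They do not decide whether a particular difference scheme converges when $\eps$ is proportional to the mesh size, and they do not cover the coupling to the momentum balance. Theorem~\ref{main}(b) shows, however, that consistency with \eqref{CPF}, conservation of mass and the bounds $0\le\phi\le1$ cannot by themselves imply convergence to the transported interface.

\end{document}
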